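\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}_\mu}

\title[Self-shrinkers with small principal curvatures]
{Complete self-shrinkers with small principal curvatures in $\mathbf R^{n+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study complete self-shrinkers in $\R^{n+1}$ whose second fundamental form has constant squared norm $S$. They are conjectured to be hyperplanes, round spheres or round cylinders. We prove this in every dimension when the principal curvatures are at most $n^{-1/6}$ in absolute value. This condition allows $S$ to be as large as $n^{2/3}$, and neither embeddedness nor volume growth is assumed. We also prove a pinching theorem in which $S$ is neither constant nor assumed to be close to $1$. The conjecture in full is not settled here.
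\end{abstract}

\section{Introduction}

\noindent
Let $X:M^n\to\R^{n+1}$, $n\ge2$, be a connected immersed hypersurface without boundary. A family of immersions $X(\cdot,t)$ starting from $X$ is a mean curvature flow if
\begin{equation}
\frac{\partial X}{\partial t}=HN,
\end{equation}
where $N$ is a unit normal and $H$ is the mean curvature. By the monotonicity formula of Huisken \cite{H1}, singularities of this flow are modeled on solutions which move by homotheties. After normalization, such a solution is generated by a \emph{self-shrinker}, that is, a hypersurface with
\begin{equation}\label{ss}
H+\langle X,N\rangle=0.
\end{equation}
We call a self-shrinker \emph{standard} if its image is a hyperplane through the origin, the sphere $S^n(\sqrt n)$, or a cylinder $S^k(\sqrt k)\times\R^{n-k}$ with $1\le k\le n-1$.

\noindent
The basic classification is due to Abresch and Langer \cite{AL}, Huisken \cite{H1,H2}, and Colding and Minicozzi \cite{CM}. We quote it for immersions, as in \cite[Theorem A]{LZ2}.

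\medskip\noindent
{\bf Theorem A.} {\it A complete two-sided self-shrinker with polynomial volume growth and $H\ge0$ is standard, or its image is $\gamma\times\R^{n-1}$ for a closed self-shrinking plane curve $\gamma$.}

\medskip\noindent
Completeness does not imply polynomial volume growth, as the curves of Halldorsson \cite{Ha} show. One therefore wants classification theorems which do not assume it.

\noindent
Let $S$ be the squared norm of the second fundamental form. The analogue of Chern's conjecture for self-shrinkers states that \emph{a complete self-shrinker with constant $S$ is standard}. Ding and Xin \cite{DX} proved it for surfaces with polynomial volume growth, and Cheng and Ogata \cite{CO} removed the growth assumption.

\medskip\noindent
{\bf Theorem CO.} {\it A complete self-shrinker in $\R^3$ with constant $S$ is standard.}

\medskip\noindent
The case $n=3$ is treated by Guan and Zhao \cite{GZ} and by Fu and Yang \cite{FY}. In general dimension, Cheng and Wei \cite{CW} proved the conjecture for $S\le 10/7$ under polynomial volume growth. Cheng, Li and Wei proved it when the scalar curvature is at least $-3/2$ \cite{CLW1}. They also proved it when $f_3=\sum_i\lambda_i^3$ is constant and $n=4$, or $S\le3+1/\sqrt n$, or the volume growth is subexponential \cite{CLW2}. Here $\lambda_1,\dots,\lambda_n$ are the principal curvatures.

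\noindent
In this paper we treat a different range, in which no second invariant is constant and $S$ need not stay bounded as $n$ grows. Put
$$
\kappa=\sup_M\max_i|\lambda_i|.
$$
The main step is the following inequality.

\begin{proposition}\label{prop}
Let $X:M^n\to\R^{n+1}$ be a complete self-shrinker with constant $S>1$. Assume that $\kappa<1$ or that $X$ has polynomial volume growth. Then
\begin{equation}\label{main}
4S(S-1)\le 9n\kappa^6\Big(1-\frac1{S-1+\kappa^2}\Big).
\end{equation}
In particular, $S<1+\frac32\sqrt n\,\kappa^3$.
\end{proposition}

\noindent
The obvious relation between these quantities is $S\le n\kappa^2$. For small $\kappa$, the inequality (\ref{main}) is much stronger, and it yields a classification.

\begin{theorem}\label{thm1}
Let $X:M^n\to\R^{n+1}$ be a complete self-shrinker with constant $S$. If $\kappa\le n^{-1/6}$, then its image is one of the following:
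\begin{enumerate}
\item a hyperplane through the origin,
\item a cylinder $S^k(\sqrt k)\times\R^{n-k}$ with $n^{1/3}\le k\le n-1$,
\item the round sphere $S^n(\sqrt n)$.
\end{enumerate}
\end{theorem}

\noindent
The hypothesis permits $S$ up to $n^{2/3}$ and scalar curvature down to $-n^{2/3}$. The pinching theorems of Ding and Xin \cite{DX} and of Li and Zhao \cite{LZ1,LZ2} require $S$ to lie below a fixed small constant. Our method gives a pinching theorem at every level of $S$ which the bound on $\kappa$ allows.

\begin{theorem}\label{thm2}
Let $X:M^n\to\R^{n+1}$ be a complete self-shrinker. If
$$
\kappa\le\frac12\,n^{-1/6}\qquad\text{and}\qquad
\sup_MS\le\Big(1+\frac1{\sqrt n}\Big)\inf_MS,
$$
then $X$ is standard.
\end{theorem}

\noindent
These results fall short of the conjecture. They are of interest mainly in high dimensions, and they do not decide the case $n=4$.

\noindent
The proofs compute the Gaussian average of $Hf_3$ in two ways. The first computation integrates a formula for $\sum_i\lambda_iH_{,ii}$ which goes back to Cheng and Peng \cite{CP} and is used for constant $f_3$ in \cite{CLW2}. It rests on the formula for the divergence of the square of the shape operator, which Chen \cite{Ch} also uses for minimal hypersurfaces of spheres. The second computation uses the cube of the shape operator, and it is what removes the assumption on $f_3$. The use of a spectral gap to control the sign of $H$ in Section 3 is taken from Li and Zhao \cite{LZ1}.

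\section{Proof of Theorem \ref{thm1}}

\noindent
Passing to a double cover does not change the hypotheses or the image, so we assume that $N$ is globally defined. Let $e_1,\dots,e_n$ be a local orthonormal tangent frame with dual frame $\omega_1,\dots,\omega_n$. We write
$$
dX=\sum_i\omega_ie_i,\qquad de_i=\sum_j\omega_{ij}e_j+\sum_jh_{ij}\omega_jN .
$$
We regard $h=(h_{ij})$ as a symmetric endomorphism and put $f_m=\operatorname{tr}h^m$, so that $f_1=H$ and $f_2=S$. By the Codazzi equations, the covariant derivative $h_{ijk}$ is symmetric in all its indices.

\noindent
Let $T=\sum_ix_ie_i$ be the tangential part of $X$. Then $|X|^2=|T|^2+H^2$. Differentiating (\ref{ss}) and $x_i=\langle X,e_i\rangle$, we get
\begin{equation}\label{first}
\nabla H=hT,\qquad \nabla T=I-Hh .
\end{equation}
For a vector field $Z$ and a function $w$, define
$$
\dv Z=\operatorname{div}Z-\langle T,Z\rangle,\qquad \mathcal Lw=\dv\nabla w .
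$$
From (\ref{first}) and Simons' identity we have the well-known formulas (see \cite{CP})
\begin{equation}\label{L}
\dv T=n-|X|^2,\qquad \mathcal LH=(1-S)H,
\end{equation}
\begin{equation}\label{simons}
\frac12\mathcal LS=\sum_{i,j,k}h_{ijk}^2+S(1-S).
\end{equation}
The Gauss equation gives $\operatorname{Ric}=Hh-h^2$. Hence
\begin{equation}\label{ric}
\operatorname{Ric}+\nabla^2\frac{|X|^2}2=I-h^2\ge(1-\kappa^2)I .
\end{equation}

\begin{lemma}\label{growth}
A complete self-shrinker with $\kappa<1$ has polynomial volume growth.
\end{lemma}

\noindent
\emph{Proof.} On a complete manifold with $\operatorname{Ric}+\nabla^2\psi\ge c>0$, the integral of $e^{-\psi}$ is finite (Wei and Wylie \cite[Theorem 4.1]{WW}). By (\ref{ric}) this applies to $\psi=|X|^2/2$. For a complete immersed self-shrinker, finiteness of this integral, properness and polynomial volume growth are equivalent (X. Cheng and Zhou \cite{CZ}). \hfill$\square$

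\medskip\noindent
From now on, $X$ is complete, $\kappa$ is finite, and $X$ has polynomial volume growth. In particular, $X$ is proper. Let $\mu$ be the probability measure on $M$ proportional to $e^{-|X|^2/2}dv$. All integrals are taken over $M$ with respect to $\mu$.

\noindent
Since $h$ is bounded, all its covariant derivatives are bounded, by the interior estimates of Ecker and Huisken \cite{EH} (see \cite[Lemma 2.2]{LZ2}). Thus every vector field $Z$ used below, together with $\dv Z$, is bounded by a polynomial in $|X|$. Cutting off in $|X|$ then gives $\int\dv Z=0$.

\begin{lemma}\label{ident}
For every constant $c$, we have
\begin{gather}
\int|X|^2=n,\qquad \int(|X|^2-n)^2\le2n,\label{i1}\\
\int Hf_3=\int S+\frac12\int(|X|^2-n)(S-c),\label{i2}\\
\int(S-1)Hf_3=-3\int\Big\langle h^3-\frac{S-c}2\,h,\ \nabla^2H\Big\rangle,\label{i3}\\
\int(S-1)H^2=\int|\nabla H|^2\le\kappa^2\Big(n-\int H^2\Big),\label{i4}\\
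\int|\nabla^2H|^2\le\int(S-1)^2H^2-(1-\kappa^2)\int|\nabla H|^2 .\label{i5}
\end{gather}
\end{lemma}

\noindent
\emph{Proof.} Integrating the first formula of (\ref{L}) gives $\int|X|^2=n$. Integrating
$$
\dv\big((|X|^2-n)T\big)=2|T|^2-(|X|^2-n)^2
$$
and using $|T|\le|X|$ gives the rest of (\ref{i1}).

\noindent
For a symmetric tensor $B$, put $(\dv B)_j=\sum_i(B_{ij,i}-x_iB_{ij})$. Then
$$
\dv(BZ)=\langle\dv B,Z\rangle+\langle B,\nabla Z\rangle .
$$
At a given point, choose the frame so that $h_{ij}=\lambda_i\delta_{ij}$. By the Codazzi equations,
$$
\sum_i(h^m)_{ij,i}=\sum_{l=0}^{m-1}\lambda_j^{m-1-l}\sum_i\lambda_i^lh_{iij}
=\sum_{l=0}^{m-1}\lambda_j^{m-1-l}\,\frac{(f_{l+1})_{,j}}{l+1}.
$$
By (\ref{first}), the term with $l=0$ equals $\lambda_j^mx_j$, and it cancels the weight term. Therefore
\begin{equation}\label{div}
\dv h=0,\qquad \dv h^2=\frac12\nabla S,\qquad
\dv h^3=\frac13\nabla f_3+\frac12h\nabla S .
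\end{equation}
From (\ref{first}), (\ref{L}) and (\ref{div}), we obtain
$$
\dv\Big(h^2T-\frac{S-c}2\,T\Big)=S-Hf_3+\frac12(|X|^2-n)(S-c).
$$
This proves (\ref{i2}).

\noindent
Next, put $B=h^3-\frac12(S-c)h$. By (\ref{div}), $\dv B=\frac13\nabla f_3$. Hence
$$
\int(S-1)Hf_3=-\int f_3\,\mathcal LH=\int\langle\nabla f_3,\nabla H\rangle
=-3\int\langle B,\nabla^2H\rangle,
$$
which is (\ref{i3}).

\noindent
The equality in (\ref{i4}) follows from (\ref{L}). The inequality follows from (\ref{i1}) and
$$
|\nabla H|^2=|hT|^2\le\kappa^2(|X|^2-H^2).
$$
Finally, Bochner's formula and (\ref{ric}) give
$$
\frac12\mathcal L|\nabla H|^2\ge|\nabla^2H|^2+\langle\nabla H,\nabla\mathcal LH\rangle+(1-\kappa^2)|\nabla H|^2 .
$$
Since $\int\langle\nabla H,\nabla\mathcal LH\rangle=-\int(S-1)^2H^2$, integration gives (\ref{i5}). \hfill$\square$

\medskip\noindent
\emph{Proof of Proposition \ref{prop}.} By Lemma \ref{growth}, $X$ has polynomial volume growth in both cases, so Lemma \ref{ident} applies. Taking $c=S$ in (\ref{i2}), we get $\int Hf_3=S$. Taking $c=S-\kappa^2$ in (\ref{i3}), we then get
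$$
S(S-1)=-3\int\Big\langle h^3-\frac{\kappa^2}2h,\ \nabla^2H\Big\rangle .
$$
Since $|\lambda_i^2-\kappa^2/2|\le\kappa^2/2$, the tensor $h^3-\frac{\kappa^2}2h$ has norm at most $\frac{\kappa^2}2\sqrt S$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
4S(S-1)^2\le9\kappa^4\int|\nabla^2H|^2 .
\end{equation}
On the other hand, (\ref{i4}) and (\ref{i5}) give
\begin{equation}\label{hess}
\int H^2\le\frac{n\kappa^2}{S-1+\kappa^2},\qquad
\int|\nabla^2H|^2\le(S-2+\kappa^2)(S-1)\int H^2 .
\end{equation}
The left side of (\ref{cs}) is positive, so $S-2+\kappa^2>0$. Substituting (\ref{hess}) into (\ref{cs}) and dividing by $S-1$, we obtain (\ref{main}). The last assertion follows from $4(S-1)^2<4S(S-1)<9n\kappa^6$. \hfill$\square$

\medskip\noindent
\emph{Proof of Theorem \ref{thm1}.} Since $n\ge2$, we have
$$
n\kappa^6\le1,\qquad \kappa^2\le2^{-1/3}<\frac45 .
$$
Suppose that $t=S-1$ is positive. Proposition \ref{prop} gives
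$$
4t(t+1)\le9\Big(1-\frac1{t+4/5}\Big).
$$
Multiplying by $5t+4$, we get
$$
20t^3+36t^2-29t+9\le0 .
$$
But $36t^2-29t+9>0$ for all $t$, because $29^2<4\cdot36\cdot9$. This contradiction shows that $S\le1$.

\noindent
Now (\ref{simons}) reads $\sum h_{ijk}^2=S(S-1)\le0$, so $h$ is parallel. By the theorem of Lawson \cite{L} and completeness, the image is a hyperplane, a round sphere, or the product of a round sphere with a Euclidean space. By (\ref{ss}), it is standard. On $S^k(\sqrt k)\times\R^{n-k}$ we have $\kappa=k^{-1/2}$, so $k\ge n^{1/3}$. \hfill$\square$

\section{Proof of Theorem \ref{thm2}}

\noindent
Since $\kappa\le1/2$, Lemmas \ref{growth} and \ref{ident} apply. We also use the Poincar\'e inequality of Bakry and \'Emery \cite{BE}. In view of (\ref{ric}), it states that every bounded Lipschitz function $w$ with $\int w=0$ satisfies
\begin{equation}\label{poin}
(1-\kappa^2)\int w^2\le\int|\nabla w|^2 .
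\end{equation}

\medskip\noindent
\emph{Proof of Theorem \ref{thm2}.} Suppose first that $H$ does not change sign. After reversing $N$ if necessary, Theorem A applies. Let $\gamma$ be a closed self-shrinking curve, and let $r$ be the largest distance from the origin to a point of $\gamma$. At such a point, the absolute value of the curvature equals $r$ by (\ref{ss}), and it is at least $1/r$. Hence it is at least $1$. Since $\kappa\le1/2$, the case $\gamma\times\R^{n-1}$ cannot occur, and $X$ is standard.

\noindent
Next, suppose that $H$ changes sign. We shall reach a contradiction. Put
$$
a=\inf S,\qquad b=\sup S,\qquad s=\frac{a+b}2,\qquad \delta=\frac{b-a}2 .
$$
Then $|S-s|\le\delta\le a/(2\sqrt n)$.

\noindent
Let $H_+$ and $H_-$ be the positive and negative parts of $H$. By (\ref{L}),
$$
\int|\nabla H_\pm|^2=\int(S-1)H_\pm^2 .
$$
Some nonzero linear combination $w$ of $H_+$ and $H_-$ has $\int w=0$, and it satisfies $\int|\nabla w|^2\le(b-1)\int w^2$. By (\ref{poin}),
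$$
b\ge2-\kappa^2\ge\frac74 .
$$
Since $b\le n\kappa^2\le n^{2/3}/4$, we have $n\ge19$. Therefore $\kappa^2<0.1$ and $\sqrt n>4$, and it follows that
\begin{equation}\label{num}
\kappa<\frac13,\qquad b>1.9,\qquad a>0.8\,b>\frac32,\qquad s>0.9\,b .
\end{equation}
From (\ref{i4}), (\ref{i5}) and $\frac12<S-1\le b-1$, we get
\begin{equation}\label{bounds}
\int H^2\le2n\kappa^2,\qquad \int|\nabla^2H|^2\le(b-1.9)\,n\kappa^2 .
\end{equation}

\noindent
We first bound $\int(S-1)Hf_3$ from below. By (\ref{i1}) and (\ref{i2}) with $c=s$,
$$
\int Hf_3\ge a-\frac\delta2\sqrt{2n}\ge\Big(1-\frac{\sqrt2}4\Big)a>0.64\,a .
$$
Since $|f_3|\le\kappa b$, the first estimate in (\ref{bounds}) gives
$$
\Big|\int(S-s)Hf_3\Big|\le\delta\,\kappa b\,\sqrt{2n}\,\kappa\le\frac{\kappa^2}{\sqrt2}\,ab<0.071\,ab .
$$
Writing $S-1=(s-1)+(S-s)$ and using (\ref{num}), we obtain
\begin{equation}\label{low}
\int(S-1)Hf_3>a\,(0.505\,b-0.64).
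\end{equation}

\noindent
For an upper bound, take $c=s-\kappa^2$ in (\ref{i3}). The tensor $h^3-\frac12(S-c)h$ has eigenvalues
$$
\lambda_i\Big(\lambda_i^2-\frac{\kappa^2}2-\frac{S-s}2\Big),
$$
so its norm is at most $\frac12(\kappa^2+\delta)\sqrt b$. By (\ref{bounds}),
$$
\int(S-1)Hf_3\le\frac32(\kappa^2+\delta)\,\kappa\sqrt n\,\sqrt{b(b-1.9)} .
$$
The hypotheses and (\ref{num}) give
$$
(\kappa^2+\delta)\kappa\sqrt n\le\frac18+\frac a6\le\frac a4 ,
$$
and the arithmetic--geometric mean inequality gives
$$
\sqrt{b(b-1.9)}\le\frac38\,b+\frac23(b-1.9).
$$
Hence
\begin{equation}\label{up}
\int(S-1)Hf_3\le a\,(0.391\,b-0.475).
\end{equation}
Comparing (\ref{low}) with (\ref{up}), we get $0.114\,b<0.165$, so $b<3/2$. This contradicts (\ref{num}). \hfill$\square$

\end{document}
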